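# Invariants of finite Hopf algebras in noncommutative algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper establishes the existence of invariants, and finiteness over them, for actions of arbitrary finite dimensional Hopf algebras on noncommutative algebras. Let $H$ be a Hopf algebra of finite dimension $n$ over a field $k$, and let $A$ be an $H$-module algebra with subring of invariants $A^H$. The commutative case was settled by Skryabin [14]. If $A$ is commutative and has no nonzero $H$-stable nil ideals, then $A$ is integral over $A^H$, and generically projective of rank at most $n$. Zhu's example [19] shows that some restriction on nilpotent elements is needed. No semisimplicity is assumed in [14], where the invariants arise as coefficients of characteristic polynomials.

For a noncommutative $A$ there are no characteristic polynomials, and the trace given by an integral of $H$ may vanish identically. The first question is therefore whether a nonzero stable ideal contains any nonzero invariants. For a finite group of order invertible in $k$ this is governed by the theorem of Bergman and Isaacs [3]. Without that assumption the answer is negative even for prime rings. Kharchenko [8] proved, however, that it is positive for every finite group when $A$ has no nonzero nilpotent elements (see also [12]). Beidar and Grzeszczuk [1] obtained the analog for Lie algebra actions.

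For general Hopf algebras the published results assume a chain condition or a polynomial identity. Bergen, Cohen and Fischman [2] showed that a division ring has dimension at most $n$ over its invariants. Noetherian algebras with a semisimple $H$ are treated in [16], and PI algebras in the work of Etingof [5] and Eryashkin; see the survey [17]. In the work of Grzeszczuk and Hryniewicka [7] on pointed Hopf algebras, the existence of invariants in stable left ideals is a hypothesis. To our knowledge it has remained open, for arbitrary $H$, even when $A$ is a domain.

Call $A$ *$H$-reduced* if it has no nonzero $H$-stable subspace $F$ with $F^2=0$. For a commutative $A$ this is the condition used in [14]. Every algebra without nonzero nilpotent elements is $H$-reduced. Our main result, Theorem 5.4, says that *in an $H$-reduced algebra every nonzero $H$-stable subalgebra, with or without an identity, contains a nonzero invariant*. In particular this holds for all nonzero stable one-sided ideals. There is no restriction on $H$ or on $k$, and no finiteness condition on $A$.

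Section 6 shows that $A^H$ is also large. Let $Q$ be the maximal right quotient ring of an $H$-reduced algebra $A$. Then $Q^H$ is the maximal right quotient ring of $A^H$, and Theorem 6.2 states that $Q$ is a direct summand of a free $Q^H$-module of rank $n$. This is a noncommutative counterpart of [14, Th. 4.3]. It follows that $A$ is PI if and only if $A^H$ is, and that $A$ has finite Goldie dimension if and only if $A^H$ is a Goldie ring. A domain $A$ embeds in a free $A^H$-module of rank $n$, so it is a finite $A^H$-module whenever $A^H$ is Noetherian. We make no claim about Schelter integrality of $A$ over $A^H$.

The general plan is that of Kharchenko: find a substitute for the trace with coefficients in a quotient ring, and clear denominators. His construction depends on the inner automorphisms in the group and is not available here. Section 2 gives instead a counting argument in the tensor powers of $H$. It yields, in section 3, the extension of the action to $Q$ and the flatness of Hopf modules over $Q$. For extensions of actions under additional hypotheses see [4], [10]; under chain conditions, projectivity and self-injectivity were proved in [15], [18]. Section 4 shows that certain ideals of $Q\#H$ are finitely generated over $Q$ on both sides. This allows identities to be carried from $A$ to $Q$ in section 5, where the required trace is obtained from Nakayama's Lemma.

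## 1. Preliminaries

Throughout the paper $H$ is a Hopf algebra of dimension $n<\infty$ over $k$, with counit $\varepsilon$ and (bijective) antipode $\sigma$. We write $\Delta h=\sum h'\otimes h''$ and $H^+=\ker\varepsilon$. Unadorned tensor products are over $k$. The letter $A$ denotes an associative left $H$-module algebra with $1$, the action being written $h\cdot a$. Subalgebras need not contain $1$. The word *stable* means $H$-stable.

In the smash product $A\#H$ one has $ha=\sum(h'\cdot a)h''$. Any basis of $H$ is a basis of $A\#H$ over $A$ on either side. The algebra $A\#H$ acts on $A$ by $(ah)(x)=a(h\cdot x)$. These operators commute with right multiplication by invariants.

A *right Hopf module* is a right $A$-module $M$ with a left action of $H$ such that $h\cdot(ma)=\sum(h'\cdot m)(h''\cdot a)$. This is the same as a right $A\#H$-module, with $mh=\sigma^{-1}(h)\cdot m$. In such a module
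$$
(h\cdot m)a=\sum h'\cdot\bigl(m(\sigma h''\cdot a)\bigr),\qquad m(h\cdot a)=\sum h''\cdot\bigl((\sigma^{-1}h'\cdot m)a\bigr).\tag{1.1}
$$
So if $F,G\subset M$ and $I\subset A$ are stable subspaces, then $\{a\in A\mid Fa\subset G\}$ and $\{m\in M\mid mI\subset G\}$ are stable. A *left Hopf module* is a left $A\#H$-module. Modules are right modules unless stated otherwise. Every statement has a left-hand version, obtained by passing to the $H^{\rm cop}$-module algebra $A^{\rm op}$.

**Lemma 1.1.** *There is an $A$-bimodule map $\pi:A\#H\to A$ with the following property. Each right $A$-linear map $A\#H\to A$ is of the form $s\mapsto\pi(us)$, and each left $A$-linear map is of the form $s\mapsto\pi(su)$, for a unique $u\in A\#H$. If $A$ is right self-injective, then so is $A\#H$.*

*Proof.* Take a nonzero left integral $\lambda\in H^*$ and put $\pi(ah)=\lambda(h)a$. Since $\sum h'\lambda(h'')=\lambda(h)1$, this is a bimodule map. The form $(g,h)\mapsto\lambda(gh)$ on $H$ is nondegenerate [13, Th. 2.1.3], which gives the description of linear maps. In particular $A\#H\cong\operatorname{Hom}_A(A\#H,A)$ as right $A\#H$-modules. The latter module is injective when $A_A$ is. $\square$

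Let $M$ be an $A$-module and $V$ a left $H$-comodule, with coaction $v\mapsto\sum v_{-1}\otimes v_0$. We make $M\otimes V$ into an $A$-module by
$$
(m\otimes v)a=\sum m(v_{-1}\cdot a)\otimes v_0 .
$$
The functor $?\otimes V$ is exact, and $(M\otimes V)\otimes V'=M\otimes(V\otimes V')$. If $V$ is a trivial comodule, then $M\otimes V$ is a direct sum of $\dim V$ copies of $M$. The module $M\otimes H\cong M\otimes_A(A\#H)$ is always a Hopf module, and it contains $M\otimes1\cong M$ as an $A$-submodule.

**Lemma 1.2.** *If $M$ is a Hopf module and $C\subset V$ is a trivial subcomodule, then $M\otimes C$ is an $A$-module direct summand of $M\otimes V$.*

*Proof.* Let $A$ act on $V\otimes M$ through the second factor only. The map
$$
V\otimes M\to M\otimes V,\qquad v\otimes m\mapsto\sum v_{-1}\cdot m\otimes v_0,
$$
is $A$-linear, with inverse $m\otimes v\mapsto\sum v_0\otimes\sigma^{-1}(v_{-1})\cdot m$. It takes the direct summand $C\otimes M$ onto $M\otimes C$. $\square$

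Denote by $\mathcal E(A)$ the set of stable right ideals of $A$ which are essential in the ordinary $A$-module $A$. It is closed under finite intersections. An element $m$ of an $A$-module $M$ is called *torsion* if $mE=0$ for some $E\in\mathcal E(A)$. Let $t(M)$ be the set of such elements. We say that $A$ is *right $H$-nonsingular* if $t(A)=0$. Recall that a module is *singular* if all its elements have essential annihilators. The quotient of any module by an essential submodule is singular.

**Lemma 1.3.**

(i) *$t(M)$ is a submodule. It is stable if $M$ is a Hopf module.*

(ii) *A Hopf module which is singular as an $A$-module is torsion.*

(iii) *Let $A$ be right $H$-nonsingular. Suppose that $E\in\mathcal E(A)$ and that $E_a\in\mathcal E(A)$ is given for each $a\in E$. Then $\sum_{a\in E}aE_a$ contains a member of $\mathcal E(A)$. In particular, $M/t(M)$ is torsion-free for every $M$.*

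*Proof.* (i) If $mE=0$ and $a\in A$, then $ma$ is annihilated by $\{b\mid(H\cdot a)b\subset E\}$. This right ideal is stable, and it is essential because $\dim H\cdot a<\infty$. The second assertion follows from (1.1).

(ii) The annihilator of $H\cdot m$ is stable and is a finite intersection of essential right ideals.

(iii) For each finite dimensional stable subspace $F\subset E$ let $E_F$ be the intersection of the $E_a$ with $a$ running through a basis of $F$. The sum $E'$ of all $FE_F$ is a stable right ideal contained in $\sum aE_a$. Any nonzero right ideal $I$ contains some $0\ne a\in E$. With $F=H\cdot a$ we have $0\ne aE_F\subset I\cap E'$. So $E'$ is essential. $\square$

## 2. Essential extensions of Hopf modules

In this section $A$ is arbitrary. The module $N$ below carries no action of $H$.

**Theorem 2.1.** *Suppose that a Hopf module $M$ is an essential $A$-submodule of an $A$-module $N$. Then $M\otimes H$ is essential in $N\otimes H$.*

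*Proof.* Otherwise there is $0\ne v\in N\otimes H$ such that $L=vA$ has zero intersection with $M\otimes H$. Choose a finite dimensional subspace $F\subset N$ with $v\in F\otimes H$. Let $Y_j$ be the $j$th tensor power of the left comodule $H$, and let $C_j\subset Y_j$ be its largest trivial subcomodule. By the fundamental theorem on Hopf modules [13, Th. 1.9.4] we have $\dim C_j=n^{j-1}$.

For each $j\ge1$ we will construct a submodule $L_j\subset N\otimes Y_j$ and a subspace $U_j\subset L_j$ such that
$$
L_j\cap(M\otimes Y_j)=0,\qquad U_j\subset F\otimes Y_j,\qquad\dim U_j=(j-1)n^{j-2}.\tag{2.1}
$$
Since $\dim F\otimes Y_j=n^j\dim F$, this is impossible for $j>n^2\dim F+1$.

Start with $L_1=U_1=0$, and suppose that $L_j$ and $U_j$ are given. By Lemma 1.2 we can write $M\otimes Y_j=M'\oplus(M\otimes C_j)$ for an $A$-submodule $M'$. The submodule $L_j\oplus M'$ has zero intersection with $M\otimes C_j$. As $C_j$ is a trivial comodule, $M\otimes C_j$ is essential in $N\otimes C_j$. Hence the sum $L_j+M'+(N\otimes C_j)$ is direct. Tensoring with $H$, we obtain
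$$
(L_j\otimes H)\oplus(M'\otimes H)\oplus(N\otimes C_j\otimes H)\subset N\otimes Y_{j+1},
$$
while $M\otimes Y_{j+1}=(M'\otimes H)\oplus(M\otimes C_j\otimes H)$.

A basis of $C_j$ identifies the $A$-module $N\otimes C_j\otimes H$ with a direct sum of $n^{j-1}$ copies of $N\otimes H$. Under this identification $M\otimes C_j\otimes H$ corresponds to the sum of the copies of $M\otimes H$. Let $L_{j+1}$ be the sum of $L_j\otimes H$ and the $n^{j-1}$ copies of $L$. Let $U_{j+1}$ be the sum of $U_j\otimes H$ and the $n^{j-1}$ copies of $kv$. Then $L_{j+1}\cap(M\otimes Y_{j+1})=0$ and $U_{j+1}\subset F\otimes Y_{j+1}$. Moreover,
$$
\dim U_{j+1}=(j-1)n^{j-1}+n^{j-1}=jn^{j-1}.
$$
Thus (2.1) holds for $j+1$. $\square$

**Corollary 2.2.** *Under the hypotheses of Theorem 2.1 the module $N/M$ is torsion.*

*Proof.* The Hopf module $(N/M)\otimes H=(N\otimes H)/(M\otimes H)$ is singular by Theorem 2.1. So it is torsion by Lemma 1.3(ii). It contains a copy of $N/M$. $\square$

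## 3. The maximal quotient ring

Assume in this section that *$A$ is right $H$-nonsingular*. Let $Q$ be the injective hull of the right $A$-module $A$.

**Proposition 3.1.**

(i) *$Q$ is torsion-free and $Q/A$ is torsion.*

(ii) *$Q$ is the maximal right quotient ring of $A$, and it is right self-injective.*

(iii) *The action of $H$ extends uniquely to $Q$ so that $Q$ is an $H$-module algebra.*

(iv) *For every right $Q$-module, the torsion elements defined by $\mathcal E(Q)$ and by $\mathcal E(A)$ are the same. In particular, $Q$ is right $H$-nonsingular.*

*Proof.* (i) We have $t(Q)\cap A=0$, so $t(Q)=0$. The second assertion is Corollary 2.2.

(ii) By (i), $\operatorname{Hom}_A(Q/A,Q)=0$. Hence evaluation at $1$ is a bijection $\operatorname{End}_AQ\to Q$. This makes $Q$ a ring containing $A$, namely the maximal right quotient ring [9, §13]. Any $A$-linear map from a right ideal of $Q$ to $Q$ extends to an endomorphism of $Q_A$, and so it is a left multiplication. Baer's criterion shows that $Q_Q$ is injective.

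(iii) For an $A$-module $M$ let $A$ act on $\operatorname{Hom}_k(H,M)$ by $(\varphi a)(h)=\sum\varphi(h')(h''\cdot a)$. Restriction to $H$ followed by composition with $\sigma$ is an isomorphism of $\operatorname{Hom}_A(A\#H,M)$ onto this module. So it is injective whenever $M$ is. It is torsion-free whenever $M$ is, since $\varphi(h)a=\sum\bigl(\varphi(\sigma h''\cdot a)\bigr)(h')$.

The map $\delta:A\to\operatorname{Hom}_k(H,Q)$ given by $\delta(a)(h)=h\cdot a$ is $A$-linear. It therefore extends to an $A$-linear map on $Q$, uniquely by (i). Put $h\cdot q=\delta(q)(h)$. In terms of the convolution product we have $\delta(qa)=\delta(q)\delta(a)$ for $q\in Q$ and $a\in A$.

Given $q,q'\in Q$, choose $E\in\mathcal E(A)$ with $q'E\subset A$. For $a\in E$,
$$
\delta(qq')\delta(a)=\delta(q)\delta(q'a)=\delta(q)\delta(q')\delta(a).
$$
Hence $\delta(qq')=\delta(q)\delta(q')$. The formulas $g\cdot(h\cdot q)$ and $(gh)\cdot q$ define two $A$-linear maps from $Q$ to the torsion-free module $\operatorname{Hom}_k(H,\operatorname{Hom}_k(H,Q))$. They agree on $A$, and so they are equal. Similarly $1\cdot q=q$.

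(iv) If $E\in\mathcal E(A)$, then $EQ\in\mathcal E(Q)$. Conversely, let $I\in\mathcal E(Q)$ and $0\ne a\in A$. Choose $q\in Q$ with $0\ne aq\in I$, and then $E\in\mathcal E(A)$ with $qE\subset A$. We get $0\ne aqE\subset aA\cap I$. So $I\cap A\in\mathcal E(A)$. $\square$

From now on $S=Q\#H$. By Lemma 1.1 this ring is right self-injective.

**Proposition 3.2.**

(i) *Let $M$ be a right $S$-module which is free of finite rank over $Q$. If $M'$ is an $S$-submodule and $M/M'$ is torsion-free, then $M'$ is a $Q$-module direct summand of $M$.*

(ii) *Every right $S$-module is flat over $Q$.*

(iii) *$Q$ is left $H$-nonsingular.*

*Proof.* (i) Since $M$ is $Q$-injective, it contains an injective hull $N$ of the $Q$-module $M'$. By Corollary 2.2, applied to $Q$, the submodule $N/M'$ of $M/M'$ is torsion. Hence $M'=N$.

(ii) Consider an $S$-linear map $S^a\to S^b$ with $a,b$ finite. Its image is torsion-free, so its kernel is a $Q$-direct summand by (i). The image is then finitely generated projective over $Q$. Hence it is injective, and the cokernel is $Q$-projective. Every $S$-module is a direct limit of such cokernels.

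(iii) Let $E$ be a stable essential left ideal of $Q$, and let $I$ be its right annihilator in $Q$. Then $I$ is stable, and $Q/I$ embeds in a product of copies of $Q$. By (i), $I=eQ$ for an idempotent $e$. Now $Ee=0$ gives $E\cap Qe=0$, whence $e=0$. $\square$

## 4. Ideals of the smash product

We keep the assumptions of section 3. The ring $Q$ need not be left self-injective. Nevertheless the bimodule structure of an ideal of $S$ allows us to pass from one side to the other.

**Theorem 4.1.** *Let $W$ be a two-sided ideal of $S$ such that $S/W$ is torsion-free as a right $Q$-module. Then $W$ is finitely generated as a left $Q$-module.*

*Proof.* Let $\pi:S\to Q$ be as in Lemma 1.1. For an ideal $X$ of $S$ and $u\in S$, the equality $\pi(uX)=0$ is equivalent to $uX=0$, and $\pi(Xu)=0$ is equivalent to $Xu=0$. Define three ideals by taking annihilators in $S$:
$$
L=\operatorname{l.ann}W,\qquad P=\operatorname{r.ann}W,\qquad\widetilde W=\operatorname{l.ann}P\supset W.
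$$

By Proposition 3.2(i) the right $Q$-module $S/W$ is projective. So $W$ is the common kernel of the right $Q$-linear maps $S\to Q$ which vanish on $W$. In other words,
$$
W=\operatorname{r.ann}L.\tag{4.1}
$$
The right module $S/P$ embeds in a product of copies of $S$, and so it too is torsion-free, hence finitely generated projective over $Q$. Therefore $\widetilde W\cong\operatorname{Hom}_Q(S/P,Q)$ is a finitely generated left $Q$-module. It remains to prove that $\widetilde W=W$.

For the rest of the proof torsion refers to left $Q$-modules, and $E$ denotes a stable essential left ideal of $Q$. By Proposition 3.2(iii) the free left $Q$-module $S$ is torsion-free.

**Claim 1.** *For every ideal $X$ of $S$ the left $Q$-module $X/XE$ is torsion.*

Since $E$ is stable, we have $SE=EH$. So $S/SE$ is a direct sum of $n$ copies of the torsion module $Q/E$. By Proposition 3.2(ii) the right $Q$-module $S/X$ is flat, whence $X\cap SE=XE$. Thus $X/XE$ embeds in $S/SE$.

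**Claim 2.** *$S/W$ is torsion-free as a left $Q$-module.*

Suppose that $Es\subset W$. Then the left $Q$-linear map $L\to S$, $u\mapsto us$, vanishes on $LE$. It is zero by Claim 1, and $s\in W$ by (4.1).

**Claim 3.** *Let $Q'$ be the injective hull of the left $Q$-module $Q$. Every left $Q$-linear map $\varphi:S\to Q'$ which vanishes on $W$ vanishes on $\widetilde W$.*

By the left-hand version of Proposition 3.1(i), applied to $Q$, the module $Q'$ is torsion-free and $Q'/Q$ is torsion. Choose $E$ with $E\varphi(H)\subset Q$. For $q\in E$ and $h\in H$ we have
$$
\varphi(hq)=\sum(h'\cdot q)\varphi(h'')\in Q.
$$
So $s\mapsto\varphi(sq)$ is a left $Q$-linear map $S\to Q$ vanishing on $W$. By Lemma 1.1 it has the form $s\mapsto\pi(su)$ with $u\in P$. Hence it vanishes on $\widetilde W$. Thus $\varphi(\widetilde WE)=0$, and Claim 1 gives $\varphi(\widetilde W)=0$.

Suppose now that $\widetilde W\ne W$. By Claim 2 and Lemma 1.3(ii), the left Hopf module $\widetilde W/W$ is not singular. So it has an element whose annihilator in $Q$ is not essential, and therefore it contains a copy of a nonzero left ideal of $Q$. The inclusion of this left ideal in $Q'$ extends to a map $S/W\to Q'$. This contradicts Claim 3. $\square$

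## 5. Existence of invariants

Assume in the rest of the paper that *$A$ is $H$-reduced*.

**Lemma 5.1.**

(i) *If $F,G\subset A$ are stable subspaces and $FG=0$, then $GF=0$ and $FAG=0$.*

(ii) *$A$ is right $H$-nonsingular, so that sections 3 and 4 apply.*

(iii) *Let $F\subset A$ be a finite dimensional stable subspace. There is an idempotent $e_F\in Q^H$, central in $Q$, such that $QF=Qe_F$. The left and right annihilators of $F$ in $A$ are the same stable ideal $K$, and $e_FK=0$.*

*Proof.* (i) The subspaces $GF$ and $FAG$ are stable. The first has zero square, so it is zero. Then the second has zero square too.

(ii) Let $F$ be the left annihilator in $A$ of some $E\in\mathcal E(A)$. By (i), $FAE=0$. So the stable subspace $FA\cap E$ has zero square. It is therefore zero, and $F=0$ because $E$ is essential.

(iii) Both annihilators of $F$ are stable. By (i) they coincide, and they form an ideal $K$. Put $I=AFA$. Then $IK=KI=0$, and so $I\cap K=0$. For $0\ne b\in A$ either $bI\ne0$ or $b\in K$. Hence $I\oplus K\in\mathcal E(A)$.

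By injectivity there is $e\in Q$ such that left multiplication by $e$ is the identity on $I$ and zero on $K$. For $a\in A$ and $h\in H$, each of the elements
$$
e^2-e,\qquad ea-ae,\qquad h\cdot e-\varepsilon(h)e
$$
has zero product with $I\oplus K$ on the right; for the last one use (1.1). So these elements are zero. If $q\in Q$ and $qE\subset A$ with $E\in\mathcal E(A)$, then $(eq-qe)E=0$. Thus $e$ is a central invariant idempotent.

Clearly $F\subset Qe$. Let $x_1,\dots,x_r$ be a basis of $F$. The map $eQ\to Q^r$, $q\mapsto(x_iq)$, is injective. Indeed, if $Fq=0$ and $qE\subset A$ with $E\in\mathcal E(A)$, then $qE\subset K\cap eQ=0$, so $q=0$. Since $eQ$ is an injective module, this map has a left inverse. Hence $e=\sum y_ix_i$ for some $y_i\in Q$, and we take $e_F=e$. $\square$

An invariant idempotent which is central in $Q$ is central in $S$. Given $f=\sum q_ih_i\in S$, we can choose $E\in\mathcal E(A)$ with $q_iE\subset A$ for all $i$. Since $E$ is stable,
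$$
fE\subset A\#H,\qquad\text{and in particular}\quad f(E)\subset A.\tag{5.1}
$$

**Proposition 5.2.** *If an operator $f\in S$ vanishes on some $E\in\mathcal E(A)$, then it vanishes on $Q$.*

*Proof.* Let $W$ be the set of all $f\in S$ which vanish on some member of $\mathcal E(A)$. It is a left ideal. Suppose that $f(E)=0$. Then $fh$ vanishes on $E$ for all $h\in H$. For $q\in Q$ the operator $fq$ vanishes on $\{a\in A\mid(H\cdot q)a\subset E\}$, which belongs to $\mathcal E(A)$. So $W$ is a two-sided ideal.

If $fE\subset W$, then for each $a\in E$ there is $E_a\in\mathcal E(A)$ with $f(aE_a)=0$. Then $f\in W$ by Lemma 1.3(iii). Thus $S/W$ is torsion-free on the right.

By Theorem 4.1, $W$ is a finitely generated left $Q$-module. Hence all of $W$ vanishes on a single $E\in\mathcal E(A)$. As $WQ=W$, it vanishes on $QE$ as well. Let $f\in W$ and $q\in Q$, and let $F\subset E$ be a finite dimensional stable subspace. Since $e_F$ is invariant and $qe_F\in QF$, we have
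$$
f(q)e_F=f(qe_F)=0 .
$$
Hence $f(q)F=0$. These subspaces $F$ cover $E$, so $f(q)E=0$, and $f(q)=0$. $\square$

Denote by $R$ the image of $S$ in $\operatorname{End}_kQ$.

**Theorem 5.3.** *The ring $R$ is von Neumann regular. It contains a projection $\tau$ of $Q$ onto $Q^H$, and $Q\cong R\tau$ as a left $R$-module.*

*Proof.* Let $J$ be the Jacobson radical of $S$. Since $S$ is right self-injective, $S/J$ is von Neumann regular [9, Th. 13.1]. So for the first assertion it suffices to show that $J$ annihilates the module $Q$.

Suppose that $f(Q)\ne0$ for some $f\in J$. By (5.1) and Proposition 5.2 there is a nonzero element $x\in A\cap f(Q)$. Put $e=e_{H\cdot x}\ne0$. The $S$-submodule $J(Q)$ contains $Q(H\cdot x)=Qe$. As $e$ is central in $S$, multiplication by $e$ gives $Qe=J(Qe)$. But $Qe$ is a cyclic $S$-module, and Nakayama's Lemma yields $e=0$, a contradiction.

Now $Q\cong R/RH^+$, with $1\in Q$ as the generator. The finitely generated left ideal $RH^+$ of the regular ring $R$ equals $R(1-\tau)$ for an idempotent $\tau$. So $Q\cong R\tau$. Since $H^+\tau=0$, we have $\tau(Q)\subset Q^H$. Also $\tau(1)=1$, whence $\tau(b)=\tau(1)b=b$ for all $b\in Q^H$. $\square$

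**Theorem 5.4.** *Let $H$ be any finite dimensional Hopf algebra and $A$ an $H$-reduced $H$-module algebra. Then $I^H\ne0$ for every nonzero stable subalgebra $I$ of $A$. In particular, this holds for every nonzero stable left or right ideal.*

*Proof.* The algebra $k\oplus I$ obtained by adjoining an identity is $H$-reduced, because any subspace with zero square lies in $I$. Replacing $A$ by it, we may assume that $I$ is a two-sided ideal of $A$. Replacing $I$ by a smaller ideal, we may assume that $I=AFA$ for a finite dimensional stable subspace $F\ne0$. Let $e=e_F$ and $K$ be as in Lemma 5.1(iii).

Choose $f\in S$ representing $\tau$, and $E\in\mathcal E(A)$ with $fE\subset A\#H$. The operators in $A\#H$ preserve $I$. Therefore
$$
f(EI)\subset I\cap Q^H=I^H .
$$
Suppose that $f(EI)=0$. Then $fe$ vanishes on the stable right ideal $EI+K$. This right ideal is essential. Indeed, every nonzero right ideal of $A$ contains some $0\ne a\in E$, and either $a\in K$ or $0\ne aI\subset EI$. By Proposition 5.2, $fe$ vanishes on $Q$. However, $(fe)(1)=\tau(e)=e\ne0$. $\square$

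**Remark.** A nonzero invariant in an $H$-reduced algebra has a nonzero square. So $A$ is $H$-reduced *if and only if* each of its nonzero stable subalgebras contains an invariant with nonzero square.

Primeness cannot replace our hypothesis, even in characteristic $0$. The following is a variant of the example of Bergman and Kharchenko for groups (see [12]). Let $\operatorname{char}k\ne2$. Let $H$ be the $16$-dimensional Hopf algebra generated by a grouplike $g$ with $g^2=1$ and by skew primitives $x_1,x_2,x_3$ of square zero, all four generators anticommuting with one another. Map $H$ to the matrix ring $M_2(k\langle u,v\rangle)$ over a free algebra by
$$
g\mapsto e_{11}-e_{22},\qquad x_1\mapsto e_{12},\qquad x_2\mapsto ue_{12},\qquad x_3\mapsto ve_{12}.
$$
The invariants of the resulting inner action form the centralizer of these four matrices, which is $k$. So the matrices whose entries have zero constant terms form a stable ideal with no nonzero invariants.

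## 6. Finiteness over the subring of invariants

Put $B=A^H$ and $T=Q^H$. The ring $B$ has no nonzero nilpotent elements, and so it is nonsingular. Right multiplications identify $T$ with the endomorphism ring of the left $R$-module $Q\cong R\tau$. Hence $T\cong\tau R\tau$ is von Neumann regular.

**Proposition 6.1.** *For every $0\ne q\in T$ and $E\in\mathcal E(A)$ there is $c\in B$ with $0\ne qc\in E^H$. The ring $T$ is right self-injective, and it is the maximal right quotient ring of $B$.*

*Proof.* Write $q=qq'q$ with $q'\in T$, and put $z=q'q$. The right ideal $\{a\in A\mid qa\in E\}$ is stable and essential. So its intersection with $zQ$ is a nonzero stable right ideal of $A$. By Theorem 5.4 it contains an invariant $c\ne0$. Since $c=zc=q'qc$, we have $qc\ne0$.

Let $I$ be a right ideal of $T$ and $\varphi:I\to T$ a $T$-linear map. As $T$ is regular, $Q$ is a flat left $T$-module. So $\varphi$ extends to a $Q$-linear map $IQ\cong I\otimes_TQ\to Q$. This map is the left multiplication by some $q\in Q$. For $b\in I$ we get $\varphi(b)=\tau(qb)=\tau(q)b$. Thus $T$ is right self-injective. It is an essential extension of the nonsingular module $B_B$, and so it is the maximal right quotient ring of $B$ [9, §13]. $\square$

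We will use the following facts about a regular right self-injective ring $T$, proved in [6, Ch. 5, 9, 10].

(a) Given finitely generated projective $T$-modules $P,P'$, there is a central idempotent $z$ such that $Pz$ is isomorphic to a direct summand of $P'z$, and $P'(1-z)$ to a direct summand of $P(1-z)$.

(b) $T$ is the product of a directly finite ring and a purely infinite ring.

(c) If $T$ is directly finite, then so is the endomorphism ring of every finitely generated projective $T$-module. If $T$ is purely infinite, then $T^2\cong T$ as right modules.

**Theorem 6.2.** *Let $A$ be $H$-reduced, with maximal right quotient ring $Q$, and let $n=\dim H$. Then:*

(i) *The right $Q^H$-module $Q$ is isomorphic to a direct summand of $(Q^H)^n$.*

(ii) *Every endomorphism of this module is induced by an element of $Q\#H$.*

(iii) *The functor $M\mapsto M^H$ is an equivalence between the categories of left $R$-modules and left $Q^H$-modules. In particular, $I\mapsto I\cap Q^H$ is a bijection between the stable left ideals of $Q$ and the left ideals of $Q^H$.*

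*Proof.* Denote by $W$ the preimage of $R\tau R$ in $S$.

**Claim 1.** *$W$ contains a member of $\mathcal E(A)$.*

Let $\overline W/W$ be the torsion submodule of the right Hopf module $S/W$. By Lemma 1.3, $\overline W$ is an ideal and $S/\overline W$ is torsion-free. By Theorem 4.1, $\overline W$ is a finitely generated left $Q$-module. Therefore $\overline WE\subset W$ for some $E\in\mathcal E(A)$.

The image of $\overline W$ in $R$ is a two-sided ideal which is finitely generated as a left ideal. Since $R$ is regular, it is generated by a central idempotent $u$. We have $(1-u)\tau=0$, and so $1-u$ annihilates the faithful module $Q\cong R\tau$. Hence $u=1$ and $\overline W=S$. Thus $E\subset W$.

Call an idempotent $e\in T$ *good* if it is central in $Q$, the right $Te$-module $Qe$ is isomorphic to a direct summand of $(Te)^n$, and $Re=\operatorname{End}_{Te}(Qe)$.

**Claim 2.** *Every nonzero stable ideal $I$ of $Q$ contains a nonzero good idempotent.*

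With $E$ as in Claim 1, choose a finite dimensional stable subspace $0\ne F\subset I\cap E$. Put $e=e_F\in QF\subset I\cap W$. Then the ring $Re$ is generated as an ideal by $\tau e$. By Morita theory, $Qe$ is a finitely generated projective $Te$-module with endomorphism ring $Re$. This remains true when $e$ is replaced by a smaller invariant idempotent central in $Q$.

Every nonzero central idempotent $z$ of $Te$ majorizes such an idempotent, different from zero. Indeed, by Proposition 6.1 there is $0\ne b\in B\cap zT$, and $e_{kb}\in Qb\subset Qz$. So, by (a) and (b), we may shrink $e$ until two conditions hold. The ring $Te$ is either directly finite or purely infinite, and one of the modules $Qe$, $(Te)^n$ is isomorphic to a direct summand of the other.

If $Te$ is purely infinite, then $Qe$ is cyclic by (c), and $e$ is good. Suppose that $Te$ is directly finite and $Qe\cong(Te)^n\oplus P$. As left $Qe$-modules,
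$$
Re=\operatorname{Hom}_{Te}(Qe,Qe)\cong(Qe)^n\oplus\operatorname{Hom}_{Te}(P,Qe).
$$
On the other hand, $Re$ is a quotient of $Se\cong(Qe)^n$. The ring $M_n(Qe)$ is a subring of $\operatorname{End}_{Te}\bigl((Qe)^n\bigr)$ with the same identity, and so it is directly finite by (c). Hence every surjective endomorphism of the left $Qe$-module $(Qe)^n$ is bijective. This forces $\operatorname{Hom}_{Te}(P,Qe)=0$, that is, $P=0$. So $e$ is good in all cases, and Claim 2 is proved.

Take a maximal family $\{e_\alpha\}$ of pairwise orthogonal nonzero good idempotents. Its annihilator in $Q$ is a stable ideal, and so it is zero by Claim 2. Thus the map $Q\to\prod Qe_\alpha$ is injective. It is surjective because $Q$ is right self-injective. Consequently $T=\prod Te_\alpha$ and $S=\prod Se_\alpha$. Assertions (i) and (ii) follow by taking products.

Finally, $\tau$ splits off $T$ as a direct summand of $Q_T$. So $Q_T$ is a progenerator with endomorphism ring $R$. Since $\operatorname{Hom}_R(Q,M)\cong M^H$, part (iii) is the Morita equivalence. $\square$

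**Corollary 6.3.** *Let $A$ be $H$-reduced.*

(i) *$A$ satisfies a polynomial identity if and only if $A^H$ does.*

(ii) *$A$ has finite right Goldie dimension if and only if $A^H$ is a right Goldie ring. In this case $Q$ is quasi-Frobenius, and each of its elements has the form $ac^{-1}$ with $a\in A$ and $c\in A^H$.*

*Proof.* (i) The maximal right quotient ring of a semiprime PI ring is PI [11]. So if $B$ is PI, then so are $T$ and $M_n(T)$. By Theorem 6.2(i), left multiplications embed $Q$ in a corner of $M_n(T)$. The converse is obvious.

(ii) The ring $B$ is semiprime and nonsingular. So it is right Goldie if and only if its maximal right quotient ring $T$ is semisimple [9, §13]. If $A_A$ has finite Goldie dimension, then $Q=\operatorname{End}_AQ$ has no infinite set of orthogonal idempotents. Hence the regular ring $T$ is semisimple.

Conversely, let $B$ be right Goldie. Then $A\subset Q$ embeds in the $B$-module $T^n$ of finite Goldie dimension, and so $A_A$ has finite Goldie dimension. The ring $Q$ is right Artinian and right self-injective, hence quasi-Frobenius. Given $q\in Q$, choose $E\in\mathcal E(A)$ with $qE\subset A$. By Proposition 6.1, $E^H$ is an essential right ideal of $B$. So it contains a regular element $c$ of $B$. This element is invertible in $T$, and $q=(qc)c^{-1}$. $\square$

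**Corollary 6.4.** *Suppose that $A\ne0$ and $FG\ne0$ for all nonzero stable subspaces $F,G\subset A$, for instance that $A$ is a domain. Then $A$ embeds in $(A^H)^n$ as a right $A^H$-module. If $A^H$ is right Noetherian, then $A$ is a finitely generated right $A^H$-module. The same holds on the left.*

*Proof.* By Theorem 6.2 there are $f_1,\dots,f_n\in S$ such that $x\mapsto\bigl(f_1(x),\dots,f_n(x)\bigr)$ is an injective $T$-linear map $Q\to T^n$. By (5.1) there is $E\in\mathcal E(A)$ with $f_i(E)\subset A$ for all $i$. Theorem 5.4 provides an element $0\ne b\in E^H$. The right annihilator of $b$ in $A$ is stable, and so it is zero by the hypothesis. Hence
$$
x\mapsto\bigl(f_1(bx),\dots,f_n(bx)\bigr)
$$
is an injective $B$-linear map $A\to B^n$. The Noetherian assertion follows at once. The hypothesis is symmetric, which gives the left-hand version. $\square$
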